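\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lcal}{\mathcal L}
\newcommand{\ecal}{\mathcal E}
\newcommand{\z}{\zeta}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Dual Lax systems with cyclic symmetry,\\ and the inhomogeneous Painlev\'e II hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liechty and Wang showed that a Laplace transform connects the $2\times2$ and $4\times4$ Lax systems of the homogeneous Painlev\'e II equation, and they related the two sets of Stokes multipliers. We extend this to a class of linear systems of arbitrary size, ramified or not, with a cyclic symmetry of any order and a Fuchsian singularity with arbitrary exponents at the origin. The kernel of the transform is a Meijer $G$-function. We prove that the transform maps recessive solutions to recessive solutions, we invert it, and we find the Stokes data of the dual system in closed form. The Stokes data of the two systems are encoded by periodic difference operators, and these are complementary factors of one polynomial in the shift. As an application, every equation of the inhomogeneous Painlev\'e II hierarchy has a second Lax system, which we solve by Bessel integrals for all Stokes multipliers and all complex values of the parameter.
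\end{abstract}

\section{Introduction and statement of results}

The Painlev\'e II equation (PII)
\begin{equation}\label{PII}
q''=\sg q+2q^3-\nu
\end{equation}
is the compatibility condition of several different linear systems. One is the $2\times2$ Lax pair of Flaschka and Newell \cite{FN}. Another, of size $4\times4$, arose for $\nu=0$ from nonintersecting paths at a tacnode \cite{DKZ} and from the two-matrix model \cite{DG}, and for $\nu\ne0$ from paths at a hard-edge tacnode \cite{Del}.

For $\nu=0$, Liechty and Wang \cite[Theorem 1.4]{LW} wrote the fundamental solutions of the $4\times4$ system as Laplace integrals of Flaschka--Newell solutions over contours with three legs. This gives the Stokes matrices of one system in terms of the other. They asked whether the construction extends to $\nu\neq0$, where both systems acquire a pole at the origin \cite[Section 1.5]{LW}.

We show that their theorem is one case of a duality for systems with a $\Z/m\Z$ symmetry and a pole at the origin. The Stokes data of such a system are encoded by a $p$-periodic difference operator $\lcal$. If $E$ is the shift and $\chi$ is the polynomial of degree $m$ formed from the exponents at the origin, then the operator $\lcal^\vee$ of the dual system is determined by
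\[
\lcal^\vee\lcal=\chi(E^p).
\]
The theorem of \cite{LW} concerns $m=1$ and the lowest member of the PII hierarchy. The whole inhomogeneous hierarchy is covered by $m=2$.

\begin{rem}
For $m=1$ there is no pole, our transform is the Laplace transform, and much is known. Its effect on Stokes data was described in general by Malgrange \cite{Mal} and Mochizuki \cite{Moc}, and made algorithmic for a large class of systems by Dou\c{c}ot and Hohl \cite{DH1}. The work closest to ours, besides \cite{LW}, is \cite{DH2}. There, for a class of connections on the affine line, Stokes data are encoded by a superperiodic difference equation, and the Fourier transform is related to the Gale transform of \cite{MOST}. Krichever \cite{Kri} interpreted that Gale transform through factorization of difference operators. We claim no priority for these facts. The new content of this paper is the case $m\ge2$, where the monodromy at the origin is in general not scalar and the difference equations are not superperiodic. One may expect to reach it by iterating the general theory of \cite{Moc} with changes of variable, but we know of no earlier closed formula. Our proofs do not use that theory.
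\end{rem}

\subsection{Two dual systems}\label{sec:systems}

Fix positive integers $m,g,a,b$ with $\gcd(a,b)=1$, and complex numbers $\ka_j$, $j\in\Z/m\Z$, with $\sum_j\ka_j=0$. Put
\[
\om^x=e^{2\pi ix/m},\qquad N=ga,\qquad K=gb,\qquad r=1+\frac ba,\qquad r^\vee=1+\frac ab .
\]
Our vectors are sequences $(v_0,v_1,\dots)$ of blocks $v_l\in\C^g$, and our matrices are semi-infinite with $g\times g$ blocks. Let $\Pi_j$, $j\in\Z/m\Z$, be block diagonal projections with $\sum_j\Pi_j=I$ and $\Pi_j\Pi_{j'}=0$ for $j\ne j'$. Set
\[
S=\sum_j\om^j\Pi_j,\qquad D=\sum_j\ka_j\Pi_j,\qquad D^+=\sum_j\ka_{j+1}\Pi_j .
\]
Let $X=\diag(X_1,\dots,X_g)$ and $Y=\diag(Y_1,\dots,Y_g)$ be invertible. Let $Q$ and $P$ be constant matrices with $Q_{l,l+a}=X$ and $P_{l,l+b}=Y$ for all $l$, whose blocks above these diagonals vanish, and which satisfy
\begin{equation}\label{string}
\Pi_jQ=Q\Pi_{j+1},\qquad \Pi_jP=P\Pi_{j-1},\qquad QP-PQ=I+D-D^+ .
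\end{equation}
We study the two systems
\begin{align}
Q\psi&=\z\psi, & \frac{d\psi}{d\z}&=\Big(P+\frac D\z\Big)\psi,\label{sys}\\
Pn&=zn, & \frac{dn}{dz}&=-\Big(Q+\frac{D^+}z\Big)n.\label{dual}
\end{align}
Both $\z$ and $z$ range over the Riemann surface of the logarithm. The first equation in \eqref{sys} expresses all blocks of $\psi$ through the first $a$. Thus \eqref{sys} is an $N\times N$ system of ODEs (see Section \ref{sec:lemma}), and likewise \eqref{dual} is a $K\times K$ system. The second is of the same type as the first, with $a$ and $b$ exchanged and with data
\begin{equation}\label{dualdata}
Q^\vee=P,\qquad P^\vee=-Q,\qquad \Pi^\vee_j=\Pi_{-j},\qquad \ka^\vee_j=-\ka_{1-j}.
\end{equation}

The behavior at infinity is governed by the points $(\z,z)=(X_\alpha\xi^a,Y_\alpha\xi^b)$, where $1\le\alpha\le g$ and $\xi\in\C\setminus\{0\}$. We assume the following throughout.
\begin{quote}
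\textbf{(H)} Let $(\z,z)$ and $(\z',z')$ come from different pairs $(\alpha,\xi)$. If $\z=\z'$, then $\Re(z'/z)<1$. If $z=z'$, then $\Re(\z'/\z)<1$.
\end{quote}
This is an open condition on $X$ and $Y$ alone, and it is symmetric in the two systems. It holds whenever the numbers $Y_\alpha^a/X_\alpha^b$ are distinct and of equal modulus, and so always when $g=1$.

The main example is the following. Let $\pi_j$, $j\in\Z/m\Z$, be complementary projections on $\C^g$, and consider
\begin{equation}\label{poly}
\frac{d\phi}{d\z}=\Big(\sum_{l=0}^bA_l\z^l+\frac1\z\sum_j\ka_j\pi_j\Big)\phi,\qquad A_l\pi_j=\pi_{j+l+1}A_l,
\end{equation}
with $A_b$ diagonal and invertible. Take $a=1$ and $\psi=(\phi,\z\phi,\z^2\phi,\dots)$, let $\Pi_j$ act on block $l$ as $\pi_{j-l}$, and define
\[
(Qv)_l=v_{l+1},\qquad (Pv)_l=\sum_{l'=0}^bA_{l'}v_{l+l'}+\sum_j(l+\ka_j-\ka_{j+l})\pi_jv_{l-1},
\]
where the last sum is zero for $l=0$. Then \eqref{string} holds, and \eqref{sys} is \eqref{poly}. The dual system for the blocks $u_0,\dots,u_{b-1}$ of $n$ is
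\begin{equation}\label{polydual}
\frac{du_l}{dz}=-u_{l+1}-\frac1z\sum_j\ka_{j+l+1}\pi_ju_l,\qquad\text{where $u_b$ is defined by}\quad\sum_{l=0}^bA_lu_l=zu_0 .
\end{equation}
For instance, if $g=m$, each $\pi_j$ has rank one and $\gcd(b+1,m)=1$, then (H) holds for every system \eqref{poly}.

\begin{rem}
For $m=1$, \eqref{string} is the string equation of Douglas \cite{Dou}. The reduction of such a pair of matrices to two finite systems related by a Laplace transform is familiar from the two-matrix model \cite{BEH}; see also \cite{JKT} for Laplace transforms between Lax pairs. For general $m$, \eqref{string} gives the relations of the rational Cherednik algebra of a cyclic group, with $P$ in the role of the Dunkl operator \cite{DO}.
\end{rem}

\subsection{Recessive solutions and the Stokes operator}

The points above form $N$ \emph{branches} $z(\z)=Y_\alpha\xi^b$, where $\xi$ is one of the determinations of $(\z/X_\alpha)^{1/a}$. A \emph{leading term} on such a branch is an expression
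\[
\hat\psi(\z)=c\,\z^\rho e^{F(\z)}\,(\xi^le_\alpha)_{l\ge0},\qquad c\ne0,
\]
where $e_\alpha$ is a unit coordinate vector, and $F$ is a convergent Laurent series in $\z^{-1/a}$ with $F'(\z)\sim z(\z)$ at infinity. Thus $F\sim\z z(\z)/r$. We write $\psi\sim\hat\psi$ if each block of $\psi$ equals $c\z^\rho e^F\xi^l(e_\alpha+o(1))$ as $\z\to\infty$. Two leading terms that are asymptotic on one ray are asymptotic in every sector.

Let $\dots<\theta_0<\theta_1<\cdots$ be the values of $\arg\z$ for which $\z z(\z)<0$ on some branch. By (H) this branch is unique, and we call it $z_k$. A nonzero solution is \emph{recessive} on a ray if it is exponentially smaller there than every solution not proportional to it. The cyclic symmetry acts on the solutions of \eqref{sys} by
\[
(T\psi)(\z)=S\psi(\om^{-1}\z).
\]
The next lemma is of a classical kind, see \cite{Sib}.

\begin{lem}\label{lem:rec}
The number $p=(N+K)/m$ is an integer, $\theta_{k+N}=\theta_k+2\pi/r$, and $\theta_{k+p}=\theta_k+2\pi/m$. Moreover:
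\begin{enumerate}
\item[(a)] There is a solution $\psi_k$, unique up to a constant factor, that is recessive on $\arg\z=\theta_k$. For some $\delta>0$ and some leading term $\hat\psi_k$ on the branch $z_k$, we have $\psi_k\sim\hat\psi_k$ uniformly for $|\arg\z-\theta_k|\le\pi/r+\delta$.
\item[(b)] Any $N$ consecutive $\psi_k$ form a basis of solutions. Hence there is a unique relation
\begin{equation}\label{rel}
\sum_{j=0}^N\ell_j(k)\psi_{k+j}=0,\qquad \ell_N(k)=1 .
\end{equation}
In it, $\hat\psi_{k+N}\sim-\ell_0(k)\hat\psi_k$.
\item[(c)] $T\psi_k$ is a nonzero multiple of $\psi_{k+p}$.
\end{enumerate}
\end{lem}

We normalize so that $\psi_{k+p}=T\psi_k$. Then the $\ell_j(k)$ have period $p$ in $k$. With $(Ef)_k=f_{k+1}$, we call
\[
\lcal=\sum_{j=0}^N\ell_j(k)E^j
\]
the \emph{Stokes operator} of \eqref{sys}.

\subsection{Main results}

The kernel of our transform is built from the Meijer $G$-functions
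\begin{equation}\label{h}
h_j(x)=\frac{m^{1/2}}{(2\pi)^{(m-1)/2}}\,G^{m,0}_{0,m}\Big(\Big(\frac xm\Big)^m\,\Big|\,\frac{l-\ka_{j+l}}m,\ 0\le l<m\Big),\qquad H(x)=\sum_jh_{j+1}(x)\Pi_j .
\end{equation}
For $m=1$ we have $h_0(x)=e^{-x}$. For $m=2$ and $\ka_0=-\ka_1=\nu$ we have
\begin{equation}\label{bessel}
h_0(x)=\sqrt{2x/\pi}\,K_{\nu+1/2}(x),\qquad h_1(x)=\sqrt{2x/\pi}\,K_{\nu-1/2}(x).
\end{equation}
Following the idea of the three-legged contours of \cite{LW}, we attach one leg to each term of \eqref{rel} and define
\begin{equation}\label{n}
n_k(z)=\sum_{j=0}^N\ell_j(k)\int_{\z_0}^{e^{i\theta_{k+j}}\infty}H(z\z)\,\psi_{k+j}(\z)\,d\z .
\end{equation}
The paths lie on the Riemann surface of the logarithm. By \eqref{rel}, the sum does not depend on $\z_0$.

\begin{prop}\label{prop:ode}
The integrals \eqref{n} converge for every $z$, and $n_k$ solves \eqref{dual}.
\end{prop}

The dual system has the branches $-\z(z)$. Its recessive rays are therefore those on which $z\z(z)>0$ for some branch, namely $\arg z=\theta^\vee_k$, where
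\[
\theta_k^\vee=-\theta_k-\pi/r .
\]
These rays are numbered clockwise. Let $F$ be the exponent in $\hat\psi_{k+N}$. Let $\z_*=\z_*(z)$ be the solution of $F'(\z_*)=z$ for which $\arg(z\z_*)\to0$ on the ray $\arg z=\theta_k^\vee$, continued analytically for large $z$.

\begin{prop}\label{prop:asy}
The solution $n_k$ is recessive on $\arg z=\theta_k^\vee$. Uniformly as $z\to\infty$ with $|\arg z-\theta^\vee_k|\le\pi/r^\vee$,
\begin{equation}\label{asy}
n_k(z)\sim i\sqrt{\frac{2\pi a}b}\;\z_*\,(z\z_*)^{-1/2}\,e^{-z\z_*}\,\hat\psi_{k+N}(\z_*).
\end{equation}
\end{prop}

Define
\begin{equation}\label{chi}
\chi(\lambda)=\prod_{j=0}^{m-1}\big(\lambda-\om^{j-\ka_j}\big)=\sum_{l=0}^m\chi_l\lambda^l .
\end{equation}
Write $|v_1,\dots,v_N|$ for the determinant of the first $a$ blocks of $N$ vectors. Let $H^\vee$ be the kernel \eqref{h} built from the data \eqref{dualdata}.

\begin{theo}\label{thm:main}
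Assume (H), and let the $\ka_j$ be arbitrary complex numbers with sum zero.
\begin{enumerate}
\item[(a)] There is a unique $p$-periodic operator $\lcal^\vee=\sum_{j=0}^K\ell_j^\vee(k)E^j$, with $\ell^\vee_K=1$, such that
\begin{equation}\label{factor}
\lcal^\vee\lcal=\lcal\lcal^\vee=\chi(E^p).
\end{equation}
Its coefficients are polynomials in those of $\lcal$ and $\chi$. Explicitly,
\begin{equation}\label{closed}
\ell_j^\vee(k)=\sum_{j/p<l\le m}\chi_l\,\frac{|\psi_{k+j+1},\dots,\psi_{k+j+N-1},\psi_{k+lp}|}{|\psi_{k+j+1},\dots,\psi_{k+j+N}|}.
\end{equation}
\item[(b)] $\lcal^\vee$ is the Stokes operator of the dual system. That is, any $K$ consecutive $n_k$ form a basis of solutions of \eqref{dual}, and
\begin{equation}\label{dualrel}
\sum_{j=0}^K\ell_j^\vee(k)\,n_{k+j}=0 .
\end{equation}
Also $n_{k+p}(z)=\om S\,n_k(\om z)$.
\item[(c)] The transform is inverted by
\begin{equation}\label{inv}
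\psi_k(\z)=\frac1{2\pi i}\sum_{j=0}^K\ell^\vee_j(k)\int_{z_0}^{e^{i\theta^\vee_{k+j}}\infty}H^\vee(e^{\pi i}\z z)\,n_{k+j}(z)\,dz .
\end{equation}
\end{enumerate}
\end{theo}

In the simplest case $m=1$ and $\phi=e^{\z^3/3}$, the factorization is $(E^2+E+1)(E-1)=E^3-1$, and \eqref{dualrel} is the connection formula for the Airy function.

The theorem gives the fundamental solutions of the dual system and their Riemann--Hilbert data. Let $M_k(z)$ be the $K\times K$ matrix formed by the first $b$ blocks of $n_{k+1},\dots,n_{k+K}$, and let
\[
\Delta_k=\{z:-\theta_{k+1}-\pi\le\arg z\le-\theta_k-\pi\}.
\]

\begin{cor}\label{cor:RH}
\begin{enumerate}
\item[(a)] $M_k$ is a fundamental solution of \eqref{dual}, and all its columns have the asymptotics \eqref{asy} throughout $\Delta_k$. We have $M_{k+N+K}(z)=M_k(e^{2\pi i}z)$ and $M_k=M_{k-1}J_k$. Here $J_k$ has ones on the subdiagonal, last column $-(\ell_0^\vee(k),\dots,\ell^\vee_{K-1}(k))^T$, and zeros elsewhere.
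\item[(b)] Suppose that on the ray $\arg z=\theta$ the $K$ numbers $\Re(z\z(z))$ are distinct. Let $W$ and $W'$ be the matrices $M_k$ whose sectors contain the rays $\theta$ and $\theta+\pi/r^\vee$. Permute and rescale their columns so that both have the same leading terms, in order of increasing growth on the ray $\theta$. Then $W^{-1}W'=UL$ with $U$ upper and $L$ lower unitriangular, and $WU$ is the unique fundamental solution with these leading terms in the whole sector $\theta\le\arg z\le\theta+\pi/r^\vee$.
\end{enumerate}
\end{cor}

Since $W^{-1}W'$ is an explicit product of the $J_k$, part (b) expresses the canonical solutions and the classical Stokes matrices of \eqref{dual} through $\lcal$ and the integrals \eqref{n}.

\subsection{The inhomogeneous Painlev\'e II hierarchy}

Let $d\ge3$ be odd, and let $\sg_1,\sg_2,\sg_3$ be the Pauli matrices. We recall the facts we need about the member of order $d-1$ of the PII hierarchy, with parameter $\nu\in\C$; see \cite{MM} and \cite[Section 4]{CIK}. Away from its poles, each solution $q(\sg)$ makes the Lax pair
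\begin{equation}\label{FNpair}
\frac{\partial\Psi}{\partial\z}=\Big(A(\z)+\frac\nu\z\sg_1\Big)\Psi,\qquad \frac{\partial\Psi}{\partial\sg}=(-i\z\sg_3+q\sg_1)\Psi
\end{equation}
compatible. Here $A$ is a polynomial of degree $d-1$ with $A(-\z)=-\sg_1A(\z)\sg_1$. Its leading coefficient is $-ic\sg_3$, and by rescaling we take $c>0$. There is a formal solution $(I+O(\z^{-1}))e^{-i\vartheta(\z)\sg_3}$, where $\vartheta=c\z^d/d+\dots+\sg\z$ is an odd polynomial. For $d=3$ the equation is \eqref{PII}, and
\[
A=-i(4\z^2+\sg+2q^2)\sg_3+4\z q\sg_1-2q'\sg_2 .
\]
The recessive rays are $\theta_k=(k-\frac12)\pi/d$. The recessive solutions $\Psi_k$ are normalized by $\Psi_k\sim e^{-i\vartheta}e_1$ for even $k$ and $\Psi_k\sim e^{i\vartheta}e_2$ for odd $k$, locally uniformly in $\sg$. They solve both equations in \eqref{FNpair}, and
\[
\Psi_{k+1}=\Psi_{k-1}+t_k\Psi_k,\qquad t_{k+d}=t_k .
\]
The Stokes multipliers $t_k$ do not depend on $\sg$.

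Let $\varphi(\z)$ be a polynomial, independent of $\sg$, of one of two kinds:
\begin{enumerate}
\item[(i)] $\varphi$ is even and of degree less than $d$, and $\nu$ is arbitrary;
\item[(ii)] $\nu=0$ and $\varphi=i\gamma c\z^d/d+(\text{arbitrary terms of lower degree})$, where $-1<\gamma<1$ and
\begin{equation}\label{gamma}
\Big(\frac{1+|\gamma|}{1-|\gamma|}\Big)^{1/(d-1)}\cos\frac\pi{d-1}<1 .
\end{equation}
\end{enumerate}
Write $A(\z)+\varphi'(\z)I=\sum_lA_l\z^l$, and consider the system of size $2d-2$
\begin{equation}\label{bigLax}
\frac{\partial u_l}{\partial z}=-u_{l+1}+(-1)^l\frac\nu z\sg_1u_l,\qquad \frac{\partial u_l}{\partial\sg}=-i\sg_3u_{l+1}+q\sg_1u_l,\qquad 0\le l\le d-2,
\end{equation}
where $u_l\in\C^2$, and $u_{d-1}$ is defined by $\sum_{l=0}^{d-1}A_lu_l=zu_0$. With $h_0,h_1$ as in \eqref{bessel} and their indices read modulo $2$, put
\[
I_{k,l}(z)=\int_1^{e^{i\theta_k}\infty}\Big(h_{l+1}(z\z)\frac{I+\sg_1}2+h_l(z\z)\frac{I-\sg_1}2\Big)\Psi_k(\z)\,\z^le^{\varphi(\z)}\,d\z .
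\]
Define continuants by $[\ ]=1$, $[x_1]=x_1$, and $[x_1,\dots,x_j]=x_j[x_1,\dots,x_{j-1}]+[x_1,\dots,x_{j-2}]$.

\begin{theo}\label{thm:PII}
For every solution $q$ of the hierarchy equation, the system \eqref{bigLax} is compatible. The vectors
\[
n_k=\big(I_{k+2,l}-t_{k+1}I_{k+1,l}-I_{k,l}\big)_{l=0}^{d-2}
\]
solve it. The solution $n_k$ is recessive on $\arg z=-(k+\frac12)\pi/d$ and has the asymptotics \eqref{asy}. Any $2d-2$ consecutive $n_k$ form a basis, and
\begin{equation}\label{cont}
\sum_{j=0}^{d-1}(-1)^j[t_{k+1},\dots,t_{k+j}]\,n_{k+j}+\sum_{j=0}^{d-2}[t_{k-j},\dots,t_{k-1}]\,n_{k+2d-2-j}=0 .
\end{equation}
Corollary \ref{cor:RH} holds with these coefficients, and $\Psi_k$ is recovered by \eqref{inv}.
\end{theo}

The parameter $\nu$ does not appear in \eqref{cont}. It enters only through the known constraint on the Stokes multipliers, which is the middle coefficient of \eqref{factor}:
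\begin{equation}\label{surface}
[t_1,\dots,t_d]+[t_2,\dots,t_{d-1}]=-2i\sin\pi\nu .
\end{equation}

\begin{rem}
For $d=3$, \eqref{gamma} is no restriction, and \eqref{cont} reads
\[
n_k-t_{k+1}n_{k+1}+(1+t_{k+1}t_{k+2})n_{k+2}+t_{k+2}n_{k+3}+n_{k+4}=0 .
\]
Case (ii) is then the setting of \cite{LW}, with $\gamma=(r_1^2-r_2^2)/(r_1^2+r_2^2)$. Up to their gauge transformation and a scaling of $z$, their solution $n^{(k)}$ is $-n_{1-k}$, and the relation above is theirs. In case (i), the $z$-equation is their symmetric system with the added term $\nu z^{-1}\diag(\sg_1,-\sg_1)$. This is the form of the hard-edge Lax system of \cite{Del}, see also \cite[Section 5]{LW2}. So the lowest case of Theorem \ref{thm:PII} answers the question of \cite{LW}, for arbitrary Stokes multipliers.
\end{rem}

\subsection{Outlook}

Hypothesis (H) is a real restriction. Without it some exponentials may never be recessive, and we do not treat that situation. Also, an odd part of $\varphi$ destroys the symmetry, so Theorem \ref{thm:PII} says nothing about asymmetric systems with $\nu\ne0$. It would be interesting to know whether the systems \eqref{bigLax} with $d\geq5$ describe higher order tacnodes in a probabilistic model.

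\subsection*{Organization of the paper}

Section \ref{sec:lemma} proves Lemma \ref{lem:rec}. Propositions \ref{prop:ode} and \ref{prop:asy} are proved in Sections \ref{sec:ode} and \ref{sec:asy}. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:RH}, and Section \ref{sec:PII} that of Theorem \ref{thm:PII}.

\section{Proof of Lemma \ref{lem:rec}}\label{sec:lemma}

\subsection{Reduction to a finite system}

Since $X$ is invertible, the solutions of $Q\psi=\z\psi$ are $\psi=\ecal(\z)\phi$. Here $\phi\in\C^N$ consists of the first $a$ blocks of $\psi$, and the entries of $\ecal$ are polynomials. Let $A(\z)$ be the first $a$ block rows of $P\ecal(\z)$. We also write $S$ and $D$ for their restrictions to the first $a$ blocks. Then \eqref{sys} implies
\begin{equation}\label{folded}
\phi'=\big(A(\z)+D/\z\big)\phi .
\end{equation}
Conversely, let $\phi$ solve \eqref{folded}, and put $\psi=\ecal\phi$ and $v=\psi'-(P+D/\z)\psi$. We have $(Q-\z)\psi'=\psi$ and $QD=D^+Q$, so
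\[
(Q-\z)v=\psi-(QP-PQ)\psi-(D^+-D)\psi=0 .
\]
The first $a$ blocks of $v$ vanish, hence $v=0$. Thus \eqref{sys} and \eqref{folded} are equivalent.

From $QS=\om SQ$ and $SP=\om PS$ we get
\begin{equation}\label{equiv}
\ecal(\om\z)S=S\ecal(\z),\qquad \om A(\om\z)S=SA(\z).
\end{equation}
It follows that $T$ maps solutions to solutions.

\subsection{Behavior at infinity}

Put $\eta=\z^{1/a}$, and write block $l$ of $\psi$ as $\eta^lv_l$. The equation $Q\psi=\z\psi$ gives $v_{l+a}=X^{-1}v_l+O(\eta^{-1})v$, where $v=(v_0,\dots,v_{a-1})$. So \eqref{folded} becomes
\[
\frac{dv}{d\eta}=a\eta^{a+b-1}\big(C+O(\eta^{-1})\big)v,
\]
where the bracket is a polynomial in $\eta^{-1}$. Here $(Cv)_l=Yv_{l+b}$, with $v$ extended by $v_{l+a}=X^{-1}v_l$. The matrix $C$ has the $N$ eigenvectors $(\mu^le_\alpha)_l$ with $X_\alpha\mu^a=1$. The eigenvalues are $Y_\alpha\mu^b$, and they are distinct by (H).

We apply the classical existence theorem for an irregular singular point whose leading coefficient has distinct eigenvalues \cite[Theorem 12.3]{Was}, and set $\xi=\mu\eta$. It provides $N$ leading terms, one on each branch. In every open sector of the variable $\z$ with opening at most $\pi/r$, there is a basis of solutions with these leading terms, uniformly in closed subsectors. We call it a \emph{sectorial basis}. After the rescaling of the blocks, its normalized columns tend to a basis of eigenvectors of $C$. So, up to powers of $|\z|$, a linear combination of its members is as large as its largest term.

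On each branch, $\z z(\z)$ is a constant multiple of $\z^r$. Each branch therefore contributes to $\{\theta_k\}$ an arithmetic progression with difference $2\pi/r$. By (H) these progressions are disjoint. Hence $\theta_{k+N}=\theta_k+2\pi/r$, $z_{k+N}=z_k$, and $N$ consecutive $z_k$ are distinct.

The eigenvalues of $A(\z)$ are asymptotic to the branches. By \eqref{equiv}, the set $\{\theta_k\}$ is then invariant under translation by $2\pi/m$. Its density is $Nr/2\pi=(N+K)/2\pi$, so $p$ is an integer and $\theta_{k+p}=\theta_k+2\pi/m$.

On the ray $\theta_k$ we have $\z z_k<0$. By (H), $\Re(\z z)>\z z_k$ there for every other branch $z$. This gives the existence and uniqueness of $\psi_k$. It also shows that $\psi_k$ is a multiple of the member on the branch $z_k$ of any sectorial basis whose sector contains this ray. Hence $\psi_k\sim\hat\psi_k$ for $|\arg\z-\theta_k|\le\pi/r-\delta$, for every $\delta>0$.

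On the rays $\theta_k\pm\pi/r$ we have $\z z_k>0$. By (H) the branch $z_k$ is strictly dominant there, and it stays so within an angle $2\delta$ of these rays if $\delta$ is small. Expand $\psi_k$ in a sectorial basis for such a neighborhood. The asymptotics already known fix the coefficient of the dominant member, and the other members are exponentially smaller. This proves (a).

The solutions $\psi_{k+1},\dots,\psi_{k+N}$ all have their leading terms on the ray $\theta_k+\pi/r$, and they lie on distinct branches. So they form a basis. On this ray $\psi_k$ and $\psi_{k+N}$ dominate the other terms of \eqref{rel}, which gives (b). Finally, $T$ rotates rays by $2\pi/m$ and preserves growth rates, which gives (c). \qed

\section{Proof of Proposition \ref{prop:ode}}\label{sec:ode}

We first collect the properties of the kernel.

\begin{lem}\label{lem:h}
The functions $h_j$ are entire in $\ka$, and
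\begin{gather}
h_j'(x)=-\frac{\ka_j}xh_j(x)-h_{j+1}(x),\label{hode}\\
\sum_{l=0}^m\chi_l\,\om^{lj}h_j(\om^lx)=0,\label{hrel}\\
h_j(x)=e^{-x}\big(1+O(x^{-1})\big)\qquad\text{as }x\to\infty,\ |\arg x|\le\pi/2 .\label{hasy}
\end{gather}
\end{lem}

\begin{proof}
By the definition of the $G$-function,
\[
h_j(x)=\frac1{2\pi i}\int\hat h_j(s)x^{-s}\,ds,\qquad \hat h_j(s)=\frac{m^{s-1/2}}{(2\pi)^{(m-1)/2}}\prod_{l=0}^{m-1}\Gamma\Big(\frac{s+l-\ka_{j+l}}m\Big).
\]
The contour is a positively oriented loop from $-\infty$ around all the poles. The integral converges for every $x$ on the Riemann surface, locally uniformly in $\ka$.

The identity $\hat h_{j+1}(s+1)=(s-\ka_j)\hat h_j(s)$ gives \eqref{hode}. The left side of \eqref{hrel} is the same integral with the extra factor
\[
\chi(\om^{j-s})=\prod_{l=0}^{m-1}\big(\om^{j-s}-\om^{j+l-\ka_{j+l}}\big).
\]
Its $l$-th factor vanishes at every pole of the $l$-th Gamma function. So the integrand is entire and the integral is zero.

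For \eqref{hasy} we use the standard formula \cite[Section 5.7]{Luke}
\[
G^{m,0}_{0,m}(y\,|\,\beta_0,\dots,\beta_{m-1})=(2\pi)^{\frac{m-1}2}m^{-\frac12}\,y^{\frac1m(\sum\beta_l-\frac{m-1}2)}\,e^{-my^{1/m}}\big(1+O(y^{-1/m})\big),
\]
valid for $|\arg y|\le m\pi/2$. In our case $\sum\beta_l=(m-1)/2$, because $\sum\ka_j=0$.
\end{proof}

By \eqref{hode} and Gronwall's inequality, the $h_j$ grow at most exponentially in any sector of finite opening. Each block of $\psi_k$ is $O(e^{-c|\z|^r})$ near the ray $\theta_k$, and $r>1$. So the integrals \eqref{n} converge and may be differentiated in $z$.

Put $H_l=\sum_jh_{j+l}\Pi_j$, so that $H=H_1$. By \eqref{string}, $PH_1=H_0P$ and $QH_1=H_2Q$. If $\psi$ solves \eqref{sys}, then \eqref{hode} gives
\begin{align*}
\partial_\z\big(H_0(z\z)\psi\big)&=\Big(-\frac D\z H_0-zH_1\Big)\psi+H_0\Big(P+\frac D\z\Big)\psi=(P-z)H(z\z)\psi,\\
\partial_z\big(H(z\z)\psi\big)&=-\frac{D^+}zH_1\psi-\z H_2\psi=-\Big(Q+\frac{D^+}z\Big)H(z\z)\psi .
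\end{align*}
Integrate these identities as in \eqref{n}. Each row of $P$ and $Q$ has finitely many nonzero entries, so both commute with integration. The second identity gives the differential equation in \eqref{dual}. The first gives
\[
(P-z)n_k=-H_0(z\z_0)\sum_{j=0}^N\ell_j(k)\psi_{k+j}(\z_0)=0 .
\]
This proves the proposition. \qed

\section{Proof of Proposition \ref{prop:asy}}\label{sec:asy}

We carry out a saddle point analysis on the single ray $\arg z=\theta_k^\vee$. Lemma \ref{lem:rec}, applied to the dual system, then extends the result to the whole sector.

\subsection{Step 1: Rescaling}

Put $\theta_*=\theta_k+\pi/r$. By Lagrange inversion, $\z_*$ is a convergent Laurent series in $z^{-1/b}$, and $\arg\z_*\to\theta_*$ on our ray. Take $\z_0=\z_*$ in \eqref{n}, and set
\[
\Lambda=|z\z_*|,\qquad \z=\z_*w^{1/r}.
\]
For $0\le j\le N$, let $F_j$ be the exponent in $\hat\psi_{k+j}$. Let $\mu_j$ be the constant $z_{k+j}/z_k$, and let $\beta_j=r(\theta_{k+j}-\theta_*)$. Then
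\begin{equation}\label{phase}
F_j(\z)-z\z=\Lambda\big(f_j(w)+(1+|w|)\,o(1)\big),\qquad f_j(w)=\frac{\mu_jw}r-w^{1/r}.
\end{equation}
The term $o(1)$ tends to zero as $z\to\infty$, uniformly for $|w|\ge1/2$ and $|\arg w|\le\pi$.

We have $\mu_0=\mu_N=1$, $\beta_0=-\pi$ and $\beta_N=\pi$. For $0<j<N$ we have $|\beta_j|<\pi$ and $\mu_je^{i\beta_j}<0$, and (H) gives $\Re\mu_j<1$.

For large $z$, Lemma \ref{lem:rec} shows that $\psi_{k+j}\sim\hat\psi_{k+j}$ for $|\arg w-\beta_j|\le\pi$. Moreover, leg $j$ may be sent to infinity in any fixed direction with $|\arg w-\beta_j|<\pi/2$.

\subsection{Step 2: Construction of the contours}

We use the inequality
\begin{equation}\label{ineq}
\Re w^{1/r}>1\qquad\text{for }\Re w\ge1,\ w\ne1 .
\end{equation}
It holds because $\cos(\beta/r)>(\cos\beta)^{1/r}$ for $0<|\beta|<\pi/2$, by the strict concavity of $\log\cos$.

For $0<j<N$, let leg $j$ be the ray $w=1+ye^{i\beta_j/2}$, $y\ge0$. On it $\Re w\ge1$, so
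\[
\Re f_j(w)-f_0(1)\le-\frac{1-\Re\mu_j}r-\frac{|\mu_j|\cos(\beta_j/2)}r\,y .
\]

For the two outer legs, choose $\beta$ with $\pi/2<\beta<\min(\pi,r\pi/2)$, and $y_0\geq1$ with $y_0^{1/r}\cos(\beta/r)\ge2$. Leg $N$ runs along the segment from $1$ to $1+iy_0$, and then along the ray $w=1+iy_0+ye^{i\beta}$, $y\ge0$. Leg $0$ is its complex conjugate. On the segment,
\[
\Re f_0(w)-f_0(1)=1-\Re w^{1/r},
\]
which is negative for $w\ne1$ by \eqref{ineq}. On the ray, $|w|\ge y_0$ and $0<\arg w<\beta$. So $\Re w^{1/r}\ge2$ there, and
\[
\Re f_0(w)-f_0(1)\le-1-y|\cos\beta|/r .
\]

On each leg, $\arg w$ lies between $0$ and $\beta_j$, so $\psi_{k+j}\sim\hat\psi_{k+j}$ uniformly. Also $|\arg(z\z)|\le\beta/r+o(1)<\pi/2$. By \eqref{hasy}, $H(z\z)=e^{-z\z}(I+o(1))$ on each block.

\subsection{Step 3: Saddle point analysis}

Remove from legs $0$ and $N$ a small fixed neighborhood of $w=1$. On what remains of all the legs,
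\[
\Re f_j(w)-f_0(1)\le-c(1+|w|)
\]
for some $c>0$. This absorbs the error in \eqref{phase} and all factors that are powers of $\z$. So these parts are exponentially small relative to $|e^{F(\z_*)-z\z_*}|$.

Near $w=1$ we have $\ell_0(k)\psi_k\sim-\hat\psi_{k+N}$, and leg $0$ points downward. The two remaining pieces thus join into an upward vertical segment through $w=1$, with integrand asymptotic to $e^{-z\z}\hat\psi_{k+N}(\z)$.

The function $\Lambda^{-1}(F(\z)-z\z)$ has a critical point exactly at $w=1$. Near that point it converges to $f_0$ together with its derivatives, and $f_0''(1)=(r-1)/r^2>0$. Since $d\z/dw=\z_*/r$ at $w=1$, Laplace's method gives, block by block,
\[
n_k(z)\sim\frac{\z_*}r\cdot i\sqrt{\frac{2\pi}{\Lambda f_0''(1)}}\;e^{-z\z_*}\hat\psi_{k+N}(\z_*).
\]
As $r-1=b/a$ and $z\z_*\sim\Lambda$, this is \eqref{asy} on the ray.

Up to a factor $1+o(1)$, the right side of \eqref{asy} is a leading term for the dual system, with exponent
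\begin{equation}\label{legendre}
F^\vee(z)=F(\z_*)-z\z_*,\qquad (F^\vee)'(z)=-\z_* .
\end{equation}
On our ray $F^\vee\sim-\Lambda/r^\vee$. By (H), this growth rate is strictly smaller than that of every other branch of the dual system. Since $n_k$ solves \eqref{dual}, it is the recessive solution. Lemma \ref{lem:rec}(a) for the dual system now gives \eqref{asy} in the stated sector. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:RH}}\label{sec:main}

The factorization comes from the fact that the same polynomial $\chi$ governs the monodromy of the solutions and of the kernel. By \eqref{hrel},
\[
\sum_l\chi_l\,\om^lS^lH(\om^lx)=0 .
\]
Substituting $\z\to\om^l\z$, we obtain, for any path $\Gamma$ and any function $\psi$ for which the integrals converge,
\begin{equation}\label{rot}
\sum_{l=0}^m\chi_l\int_{\om^l\Gamma}H(z\z)\,(T^l\psi)(\z)\,d\z=0 .
\end{equation}

\begin{lem}\label{lem:loop}
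Every solution $\psi$ of \eqref{sys} satisfies $\chi(T)\psi=0$ and
\begin{equation}\label{loop}
\sum_{l=0}^m\chi_l\int_{\z_0}^{\om^l\z_0}H(z\z)\,(T^l\psi)(\z)\,d\z=0 .
\end{equation}
\end{lem}

\begin{proof}
Write $\psi=\ecal\phi$, where $\phi$ solves \eqref{folded}. Keep $\ecal$, $A$ and $\phi(\z_0)$ fixed, and let $\ka$ vary in the hyperplane $\sum\ka_j=0$. The relations \eqref{equiv} do not involve $\ka$, so $T$ still acts on the solutions of \eqref{folded} and commutes with multiplication by $\ecal$. The left sides of both claimed identities are entire in $\ka$, because only compact paths occur. It therefore suffices to prove them when the $\ka_j$ are distinct and $|\ka_j|<1/2$.

In that case \eqref{folded} has a unique fundamental solution of the form $\Phi=(I+O(\z))\z^D$ with an analytic prefactor. By uniqueness, $T\Phi=\Phi S\om^{-D}$. The matrix $S\om^{-D}$ is diagonalizable with eigenvalues among the $\om^{j-\ka_j}$. Hence $\chi(T)=0$.

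Similarly, by \eqref{hode}, each $h_j(x)$ is $O(|x|^{-\max|\ka_j|})$ near $0$. So the integrands in \eqref{loop} are integrable at the origin, and the left side of \eqref{loop} equals
\[
\sum_l\chi_l\int_0^{\om^l\z_0}H(z\z)\,T^l\psi\,d\z-\int_0^{\z_0}H(z\z)\,\chi(T)\psi\,d\z .
\]
The sum vanishes by \eqref{rot}, and the last integral vanishes because $\chi(T)\psi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

The operator $\lcal$ is monic, so we can divide in the ring of $p$-periodic difference operators:
\[
\chi(E^p)=\lcal^\vee\lcal+\mathcal R .
\]
Here $\lcal^\vee$ is monic of order $mp-N=K$, and $\mathcal R$ has order less than $N$. The quotient is unique, and its coefficients are polynomials in those of $\lcal$ and $\chi$.

Apply this identity to the sequence $(\psi_k)$. By Lemma \ref{lem:loop}, the left side gives $\chi(T)\psi_k=0$. Hence $\mathcal R$ annihilates $(\psi_k)$, and $\mathcal R=0$ by Lemma \ref{lem:rec}(b). Since $\chi(E^p)$ commutes with $\lcal$, we have $(\lcal\lcal^\vee-\chi(E^p))\lcal=0$. A monic operator is not a zero divisor, so \eqref{factor} follows.

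For \eqref{closed}, fix an integer $s$ and define a scalar sequence by $f_k=0$ for $k\le s$, and
\[
f_k=\frac{|\psi_{s+1},\dots,\psi_{s+N-1},\psi_k|}{|\psi_{s+1},\dots,\psi_{s+N}|}\qquad\text{for }k>s .
\]
Then $f_k=0$ for $k<s+N$, and $f_{s+N}=1$. Together with \eqref{rel}, this gives $(\lcal f)_k=\delta_{k,s}$. Therefore
\[
\ell^\vee_{s-k}(k)=(\lcal^\vee\lcal f)_k=\sum_l\chi_lf_{k+lp},
\]
which is \eqref{closed} with $j=s-k$.

\subsection{Proof of Theorem \ref{thm:main}(b)}

By Proposition \ref{prop:asy}, the $n_k$ are the recessive solutions of \eqref{dual} on consecutive rays. By Lemma \ref{lem:rec}(b), any $K$ consecutive ones form a basis. Put
\[
R_k(z)=\int_{\z_0}^{e^{i\theta_k}\infty}H(z\z)\psi_k(\z)\,d\z,
\]
so that $n=\lcal R$. Let $\Gamma$ be the path in this integral. Since $\psi_{k+lp}=T^l\psi_k$ and $\theta_{k+lp}=\theta_k+2\pi l/m$,
\[
R_{k+lp}=\int_{\z_0}^{\om^l\z_0}H(z\z)\,T^l\psi_k\,d\z+\int_{\om^l\Gamma}H(z\z)\,T^l\psi_k\,d\z .
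\]
Multiply by $\chi_l$ and sum over $l$. By \eqref{loop} and \eqref{rot}, we get $\chi(E^p)R=0$. Hence
\[
\lcal^\vee n=\lcal^\vee\lcal R=\chi(E^p)R=0,
\]
which is \eqref{dualrel}. The formula for $n_{k+p}$ follows from the substitution $\z\to\om\z$ in \eqref{n} and the independence of $\z_0$.

\subsection{Proof of Theorem \ref{thm:main}(c)}

The proofs of Propositions \ref{prop:ode} and \ref{prop:asy} use only the recessive solutions and the relation among them, not their normalization. So we may apply both to the dual system and the relation \eqref{dualrel}. Call the resulting function $\tilde n(\eta)$. The sum in \eqref{inv} is $\tilde n(e^{\pi i}\z)$.

Applying \eqref{dualdata} twice returns the original data with $(Q,P)$ replaced by $(-Q,-P)$. So $\tilde n(e^{\pi i}\z)$ solves \eqref{sys}. The legs in \eqref{inv} are bisected by the ray $\theta_k^\vee-\pi/r^\vee=-\theta_k-\pi$. Hence $\tilde n$ is recessive on $\arg\eta=\theta_k+\pi$, and $\tilde n(e^{\pi i}\z)$ is a multiple of $\psi_k(\z)$.

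To find the constant, let $\z\to\infty$ with $\arg\z=\theta_k$, and put $\eta=e^{\pi i}\z$. By \eqref{legendre}, the saddle point $z_*$ satisfies $\z_*(z_*)=\z$, and $\arg(z_*\z)\to-\pi$. In counterclockwise order, the last leg carries $\ell_0^\vee(k)n_k$. Using \eqref{asy} twice, with $(z_*\z)^{-1/2}\sim i|z_*\z|^{-1/2}$, we find
\begin{align*}
\tilde n(\eta)&\sim\ell_0^\vee(k)\cdot i\sqrt{\frac{2\pi b}a}\,\frac{z_*e^{\z z_*}}{|z_*\z|^{1/2}}\cdot i\sqrt{\frac{2\pi a}b}\,\frac{i\z e^{-z_*\z}}{|z_*\z|^{1/2}}\,\hat\psi_{k+N}(\z)\\
&\sim2\pi i\,\ell_0^\vee(k)\,\hat\psi_{k+N}(\z)\sim-2\pi i\,\ell_0^\vee(k)\ell_0(k)\,\hat\psi_k(\z).
\end{align*}
By \eqref{factor}, $\ell_0^\vee(k)\ell_0(k)=\chi(0)$. Since $\sum\ka_j=0$, we have $\chi(0)=-1$. This proves \eqref{inv}. \qed

\subsection{Proof of Corollary \ref{cor:RH}}

We have $\theta^\vee_{k+K}=\theta_k^\vee-2\pi/r^\vee$. So $\Delta_k$ is the intersection of the sectors in which \eqref{asy} is stated for $n_{k+1},\dots,n_{k+K}$. The rest of (a) restates Theorem \ref{thm:main}(b).

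For (b), take a sectorial basis $M$ of the dual system, with the given leading terms, in the sector $\theta-\epsilon<\arg z<\theta-\epsilon+\pi/r^\vee$. Near the ray $\theta+\pi/r^\vee$ the growth rates are strictly ordered, in the order opposite to that on the ray $\theta$. For small $\epsilon$, each column of $M$ is there equal to the corresponding member of a sectorial basis plus exponentially smaller terms. So the asymptotics of $M$ hold in the whole closed sector.

Now let $M$ be any fundamental solution with this property. Comparing columns on the ray $\theta$ gives $M=WU$ with $U$ upper unitriangular. Comparing them on the ray $\theta+\pi/r^\vee$ gives $W'=ML$ with $L$ lower unitriangular. Hence $W^{-1}W'=UL$. Such a factorization is unique, so $M$ is unique. \qed

\section{Proof of Theorem \ref{thm:PII}}\label{sec:PII}

The functions $\phi_k=e^\varphi\Psi_k$ solve a system of the form \eqref{poly}, with $g=2$ and $b=d-1$. Thus $N=2$ and $K=2d-2$.

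In case (i), take $m=2$, $\pi_0=(I+\sg_1)/2$, $\pi_1=(I-\sg_1)/2$ and $\ka_0=-\ka_1=\nu$. The symmetry of $A$ and the evenness of $\varphi$ give $A_l\pi_j=\pi_{j+l+1}A_l$. The eigenvalues of $A_{d-1}$ are $\mp ic$, so (H) holds. Comparing leading terms gives $\sg_1\phi_k(e^{-\pi i}\z)=\phi_{k+d}(\z)$, which is the required normalization with $p=d$.

In case (ii), take $m=1$ and $p=2d$. The eigenvalues of $A_{d-1}$ are $ic(\gamma\mp1)$. Their ratio is negative, so the first half of (H) holds and the rays $\theta_k$ are unchanged. In the second half, $(\z'/\z)^{d-1}$ equals $1$ or $-\big(\frac{1+\gamma}{1-\gamma}\big)^{\pm1}$, so this half is \eqref{gamma}. For $\nu=0$, both functions in \eqref{bessel} equal $e^{-x}$.

In both cases, therefore, the $z$-equation in \eqref{bigLax} is \eqref{polydual}, the vector $n_k$ consists of the first $d-1$ blocks of \eqref{n}, and
\[
\lcal=E^2-t_{k+1}E-1,\qquad \chi(E^p)=E^{2d}+2i\sin(\pi\nu)E^d-1 .
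\]

Let $B_l$ be the matrix in parentheses in the definition of $I_{k,l}$. It commutes with $\sg_1$, and $B_l\sg_3=\sg_3B_{l+1}$. We differentiate under the integral sign, which is allowed because the asymptotics of $\Psi_k$ are locally uniform in $\sg$. By \eqref{FNpair},
\[
\partial_\sg I_{k,l}=-i\sg_3I_{k,l+1}+q\sg_1I_{k,l}.
\]
The $t_k$ do not depend on $\sg$, so $n_k$ solves the $\sg$-equation too. Thus $M_k$ is an invertible solution of both equations in \eqref{bigLax}, and the system is compatible.

It remains to compute $\lcal^\vee$. Put $c_j=\ell_j^\vee(k)$ for $0\le j\le2d-2$, and $c_j=0$ otherwise. The coefficient of $E^j$ in $\lcal^\vee\lcal$ is
\[
c_{j-2}-t_{k+j}c_{j-1}-c_j .
\]
By \eqref{factor}, it equals $-1$ for $j=0$, $2i\sin\pi\nu$ for $j=d$, $1$ for $j=2d$, and $0$ otherwise. Solving upward from $j=0$ gives
\[
c_j=(-1)^j[t_{k+1},\dots,t_{k+j}],\qquad 0\le j\le d-1 .
\]
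Solving downward from $j=2d$, and using $t_{k+d}=t_k$ and the symmetry of continuants under reversal, gives
\[
c_{2d-2-j}=[t_{k-j},\dots,t_{k-1}],\qquad 0\le j\le d-1 .
\]
So \eqref{dualrel} is \eqref{cont}. The remaining equation, $j=d$, is \eqref{surface} when $k=1$. The other assertions follow from Propositions \ref{prop:ode} and \ref{prop:asy}, Theorem \ref{thm:main} and Corollary \ref{cor:RH}. \qed

\end{document}
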